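\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ul}{\mathrm{uloc}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[The probabilistic vorticity formula with critical data]{The probabilistic representation of the 3D vorticity for critical initial data and its sharp regularity threshold}
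\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probabilistic formulation of the 3D vorticity equation due to Busnello, Flandoli and Romito is shown to have a unique global solution when the initial velocity is small in $BMO^{-1}$ and the initial vorticity, of any size, has uniformly local $L^2$ regularity greater than $-\frac32$. Large data in $L^3$ are covered locally in time. The exponent is optimal: at regularity $-\frac32$ there are arbitrarily small data for which the formula diverges with every mollifier. The deformation matrices are constructed for the whole Koch--Tataru class, with moments bounded uniformly in time.
\end{abstract}
\maketitle

\section{Introduction}

Let $u$ be the velocity of an incompressible fluid filling $\R^3$,
\begin{equation}\label{ns}
\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u+f,\qquad \Div u=0,\qquad u(0)=u_0 .
\end{equation}
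A general viscosity $\nu$ is reduced to $1$ by passing to $\nu^{-1}u(t/\nu,x)$. With $g=\curl f$, the vorticity $\xi=\curl u$ obeys
\begin{equation}\label{vort}
\partial_t\xi+(u\cdot\nabla)\xi=\Delta\xi+\D_u\xi+g,
\end{equation}
where $\D_u$ may be taken to be $\nabla u$ or its symmetric part. Busnello, Flandoli and Romito \cite{BFR} recast this equation as
\begin{equation}\label{formula}
\xi(t,x)=\E[U^{x,t}_t\xi_0(X^{x,t}_t)]+\int_0^t\E[U^{x,t}_sg(t-s,X^{x,t}_s)]\,ds .
\end{equation}
Here $W$ is a Brownian motion in $\R^3$, and the \textsl{Lagrangian paths} $X$ and the \textsl{deformation matrices} $U$ solve
\begin{equation}\label{paths}
\begin{cases}
dX^{x,t}_s=-u(t-s,X^{x,t}_s)\,ds+\sqrt2\,dW_s,&\quad X^{x,t}_0=x,\\
dU^{x,t}_s=U^{x,t}_s\,\D_u(t-s,X^{x,t}_s)\,ds,&\quad U^{x,t}_0=I.
\end{cases}
\end{equation}
Their main theorem says that \eqref{formula}, coupled with the Biot--Savart law, has a unique local solution if $\xi_0\in C^\alpha_b\cap L^p$ with $p<\frac32$.

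For such data $u$ is Lipschitz up to time zero, so $U$ is bounded. Equation \eqref{ns} can be solved for much rougher data, namely for $u_0$ small in $BMO^{-1}$, by the theorem of Koch and Tataru \cite{KT}. In that class $\nabla u$ may be of order $1/t$ and $\xi_0$ is only a distribution, so neither factor of $U_t\,\xi_0(X_t)$ has an evident meaning. We determine how much of \eqref{formula} survives.
\begin{enumerate}
\item[\textit{(i)}] For every velocity field in the Koch--Tataru class, $U_s$ converges almost surely as $s\uparrow t$. For small fields its moments are bounded uniformly in $x$ and $t$ (Theorem \ref{tdef}).
\item[\textit{(ii)}] Let $\D_u=\nabla u$. The probabilistic system has a unique global solution if $u_0$ is small in $BMO^{-1}$ and $\xi_0$ lies, uniformly locally, in $B^{-\sigma}_{2,\infty}$ for some $\sigma<\frac32$. The second norm need not be small. If $\xi_0$ is uniformly locally in $L^p$ for some $p>1$, then \eqref{formula} holds with ordinary expectations and with either choice of $\D_u$ (Theorem \ref{tmain}).
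\item[\textit{(iii)}] For $\sigma=\frac32$ the first statement in \textit{(ii)} is false (Theorem \ref{tsharp}). So the probabilistic system and \eqref{ns} are not equivalent on all of $BMO^{-1}$.
\end{enumerate}
The velocity in \textit{(ii)} is produced by the fixed point argument of \cite{KT}. We claim no new existence theorem for \eqref{ns} itself, and our proof of global solvability is only partly probabilistic. The new results concern the system \eqref{formula}--\eqref{paths}.
\smallskip

The paper is arranged as follows. Section \ref{smain} contains the statements and derives the main theorem from results which are proved later. Section \ref{sdef} constructs the deformation matrices. Section \ref{srep} studies the expectations in \eqref{formula} as operators on distributions. Section \ref{scounter} contains the counterexample.
\smallskip

As for earlier work, the Lagrangian formulations known to us have been solved for subcritical data. The closest result is due to Fontbona \cite{Fon1,Fon2}, who treats a forward version of \eqref{formula}, locally in time, for $\xi_0\in L^1\cap L^p$ with $\frac32<p<3$. Constantin and Iyer \cite{CI} found the companion formula for the velocity, in H\"older spaces. It was extended to $u_0\in W^{1,p}$, $p>3$, by Zhang \cite{Zh2} and to $u_0\in H^s$, $s>\frac32$, by Olivera \cite{Oli}; see also Rezakhanlou \cite{Rez} for drifts satisfying a subcritical Serrin condition. Global existence for small regular periodic data was obtained along these lines by Iyer \cite{Iy} and Zhang \cite{Zh1}. The cascades of Le Jan and Sznitman \cite{LS} reach a critical space, but they live in Fourier variables and involve no particle paths.

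Weakly differentiable stochastic flows have been constructed for several classes of critical drifts. We mention Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM}, R\"ockner and Zhao \cite{RZ}, and Luo and Zhao \cite{LZ}, who treat form-bounded drifts and review related work of Krylov and of Kinzebulatov and Madou. Koch--Tataru solutions need not be form-bounded (Remark \ref{rform}).

Several of our tools are borrowed. Removing a singular term by means of an auxiliary parabolic equation goes back to Zvonkin \cite{Zv}; see also Flandoli, Gubinelli and Priola \cite{FGP}. Exponential moments come from Khasminskii's lemma \cite{Kh}. Proposition \ref{ppersist} is a persistence argument of the kind found in \cite{LR}. The counterexample uses a shear flow carrying a passive third component, as in DiPerna and Majda \cite{DM}, and a transfer from high to low frequencies, as in Bourgain and Pavlovi\'c \cite{BP}.

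\subsection{A physical reading of the threshold}

This paragraph is heuristic and is not used later. For fixed $u$ and $\D_u=\nabla u$, formula \eqref{formula} solves the induction equation $\partial_t\zeta=\Delta\zeta+\curl(u\times\zeta)$. As in the $\alpha$-effect of dynamo theory, small-scale oscillations of $u$ and $\zeta$ can give $u\times\zeta$ a large-scale mean. At frequency $N$ the vorticity has size $N^\sigma$ in $L^2$, the velocity has size $N^{\sigma-1}$, and both live for a time $N^{-2}$. Their total effect on the large scales is thus of order $N^{2\sigma-3}$.

For $\zeta=\xi$ this effect cancels, because $u\times\xi$ is a divergence. Smoothing $\xi_0$ while keeping the paths destroys the cancellation. The error disappears in the limit if $\sigma<\frac32$, whereas for $\sigma=\frac32$ it can create momentum that the fluid does not have.

\section{Main results on the representation with critical data}\label{smain}

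\subsection{Function spaces and notation}

We write $P_t=e^{t\Delta}$, $(\nabla u)_{ij}=\partial_ju_i$ and $(\Div(v\otimes w))_i=\sum_j\partial_j(v_iw_j)$. Matrices carry the Hilbert--Schmidt norm. The space $C^1_{ub}$ consists of the fields which are bounded and uniformly continuous together with their gradient. The norm of $L^p_\ul$ is
$$
\|\varphi\|_{(p)}=\sup_x\|\varphi\|_{L^p(B(x,1))},
$$
and it satisfies $\|k*\varphi\|_{(p)}\le\|k\|_{L^1}\|\varphi\|_{(p)}$.

For $0<\sigma<2$, let $\B^{-\sigma}$ be the space of tempered distributions with
$$
\|\varphi\|_{-\sigma}=\sup_{0<t\le1}t^{\sigma/2}\|P_t\varphi\|_{(2)}<\infty .
$$
This is a uniformly local version of $B^{-\sigma}_{2,\infty}$, and it contains $H^{-\sigma}$. A \textsl{mollifier} is a real function $\rho\in C^\infty_c(\R^3)$ with integral one, and $\rho_\delta=\delta^{-3}\rho(\cdot/\delta)$.

Let $\varphi\in\B^{-\sigma}$. Then $\varphi=(1-\Delta)\int_0^\infty e^{-t}P_t\varphi\,dt$, with the integral in $L^2_\ul$, so $\rho_\delta*\varphi$ is smooth and bounded. Moreover
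$$
\|P_t(\rho_\delta*\varphi-\varphi)\|_{(2)}\le C\min(1,\delta/\sqrt t)\,t^{-\sigma/2}\|\varphi\|_{-\sigma},
$$
and the same is true if $\rho$ is a Gaussian. Hence, as $\delta\to0$,
\begin{equation}\label{approx}
\rho_\delta*\varphi\to\varphi\quad\text{and}\quad P_\delta\varphi\to\varphi\qquad\text{in }\B^{-\sigma'},\quad\sigma'>\sigma .
\end{equation}

For $T\in(0,\infty]$, the Koch--Tataru norm of a function on $(0,T)\times\R^3$ is
$$
\|H\|_{\K(T)}=\sup_{t<T}\sqrt t\,\|H(t)\|_\infty+\sup_{x,\ R^2<T}\Bigl(R^{-3}\int_0^{R^2}\!\!\int_{B(x,R)}|H|^2\,dy\,dt\Bigr)^{1/2}.
$$
We set $\|u_0\|_{BMO^{-1}_T}=\|P_\cdot u_0\|_{\K(T)}$; the case $T=\infty$ is $BMO^{-1}$. Velocities belong to the space $\U(T)$ of divergence-free fields $u\in C((0,T);C^1_{ub})$ such that
$$
\|u\|_{\U(T)}=\|u\|_{\K(T)}+\|\sqrt t\,\nabla u\|_{\K(T)}<\infty .
$$

Let $\Pi$ be the Leray projector and
$$
\NN(u,v)(t)=\int_0^tP_{t-r}\Pi\Div(u\otimes v)(r)\,dr .
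$$
The kernel of $P_t\Pi\Div$ is bounded by $C(\sqrt t+|x|)^{-4}$, so its $L^1$ norm is at most $Ct^{-1/2}$. We shall use the estimates
\begin{equation}\label{bilinear}
\begin{aligned}
\|\NN(u,v)\|_{\K(T)}&\le C_1\|u\|_{\K(T)}\|v\|_{\K(T)},\\
\|\NN(u,v)\|_{\U(T)}&\le C_1\|u\|_{\U(T)}\|v\|_{\U(T)},
\end{aligned}
\end{equation}
where $C_1$ is an absolute constant. The first is from \cite{KT}. The second follows from it and from Germain, Pavlovi\'c and Staffilani \cite[Proposition 4.2]{GPS} with $k=1$. Both are stated there for $T=\infty$, and finite $T$ follows on extending the fields by zero.

\subsection{The probabilistic formulation for rough vorticity}

We speak of the \textsl{gradient case} if $\D_u=\nabla u$ and of the \textsl{symmetric case} if $\D_u=\frac12(\nabla u+\nabla u^T)$. We put
$$
\sigma_*=\tfrac32\quad\text{in the gradient case},\qquad \sigma_*=1\quad\text{in the symmetric case}.
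$$
If $u\in\U(T)$ and $t<T$, equations \eqref{paths} are solved path by path on $[0,t)$. The path $X$ extends continuously to $s=t$, because $\|u(r)\|_\infty$ is integrable at zero. The first theorem extends $U$. In it, $u$ need not solve \eqref{ns}.

\begin{theorem}\label{tdef}
Let $T\in(0,\infty]$ and $u\in\U(T)$. In both cases, for all $x$ and all $t<T$, the limit $U^{x,t}_t=\lim_{s\uparrow t}U^{x,t}_s$ exists almost surely and has determinant one. There are absolute constants $c_0,C_0>0$ such that, if $q\ge1$ and $\|u\|_{\U(T)}\le c_0/q$, then
\begin{equation}\label{moments}
\sup_{t<T}\,\sup_{x}\,\E\sup_{s\le t}|U^{x,t}_s|^q\le C_0^q .
\end{equation}
\end{theorem}

Fix $\eta=\min(c_0/2,1/(4C_1))$ and define
$$
\U_*(T)=\{u\in\U(T):\ \|u\|_{\U(\tau)}\le\eta\text{ for some }\tau\in(0,T]\}.
$$
For $u\in\U_*(T)$, the quantity $\E\sup_s|U^{x,t}_s|^2$ is bounded uniformly in $x$ and in bounded sets of $t$. This follows from \eqref{moments} and the Markov property, since $\D_u$ is bounded away from time zero.

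We make the following assumptions on the data.
\begin{enumerate}
\item[$(A_1)$] $u_0\in BMO^{-1}_T$, $\Div u_0=0$, and $P_Ru_0\to0$ pointwise as $R\to\infty$.
\item[$(A_2)$] $f\in C([0,T);C^1_{ub})$, $\Div f=0$, and $P_Rf(t)\to0$ pointwise as $R\to\infty$.
\end{enumerate}
The conditions on $P_R$ replace decay at infinity. We set $\xi_0=\curl u_0$, $g=\curl f$ and
$$
h(t)=P_tu_0+\int_0^tP_{t-r}f(r)\,dr,\qquad \ep_0=\|h\|_{\U(T)} .
$$
From the pointwise bound $t|\nabla P_tu_0|^2\le CP_t(|P_{t/2}u_0|^2)$ one gets
\begin{equation}\label{epzero}
\ep_0\le C\bigl(\|u_0\|_{BMO^{-1}_T}+T^{3/2}\|f\|_\infty\bigr),
\end{equation}
where the last term is absent if $f=0$. A \textsl{mild solution} is a field satisfying $u=h-\NN(u,u)$.

The probabilistic problem is
\begin{equation}\label{prob}
\begin{aligned}
\xi(t,x)&=\E[U^{x,t}_t\xi_0(X^{x,t}_t)]+\int_0^t\E[U^{x,t}_sg(t-s,X^{x,t}_s)]\,ds,\\
u(t,x)&=\frac12\int_0^\infty\frac1s\,\E[W_s\times\xi(t,x+W_s)]\,ds .
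\end{aligned}
\end{equation}
The last integral is improper at infinity. The order of the factors in it, opposite to the one printed in the arXiv version of \cite{BFR}, is dictated by \eqref{bs} below. The first expectation is called \textsl{ordinary} if $\xi_0$ is a function and the random variable is integrable. It is called \textsl{generalised} if it is defined as
\begin{equation}\label{general}
\lim_{\delta\to0}\E[U^{x,t}_t(\rho_\delta*\xi_0)(X^{x,t}_t)],
\end{equation}
the limit being uniform in $x$ for each $t$.

A \textsl{solution} of \eqref{prob} is a field $u\in\U_*(T)$ such that $u(t)\to u_0$ in $\mathcal S'$ as $t\to0$, and \eqref{prob} holds on $(0,T)\times\R^3$ with $\xi=\curl u$. The expectation may be ordinary, or generalised for at least one mollifier.

\begin{theorem}\label{tmain}
Let $T\in(0,\infty]$ and assume $(A_1)$ and $(A_2)$.
\begin{enumerate}
\item[1.] For each $\sigma\in(0,\sigma_*)$ there is $\epsilon(\sigma)>0$ such that, if $\xi_0\in\B^{-\sigma}$ and $\ep_0\le\epsilon(\sigma)$, then problem \eqref{prob} has a unique solution $u\in\U_*(T)$. It is a mild solution and $\|u\|_{\U(T)}\le2\ep_0$. The limit \eqref{general} exists for every mollifier and does not depend on it.
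\item[2.] For each $p>1$ there is $\epsilon'(p)>0$ such that, if $\xi_0\in L^p_\ul$ and $\ep_0\le\epsilon'(p)$, then the same conclusions hold in both cases, and \eqref{prob} holds with ordinary expectations.
\end{enumerate}
The thresholds depend neither on $T$ nor on the size of $\xi_0$ in $\B^{-\sigma}$ or $L^p_\ul$.
\end{theorem}

\begin{proof}
For $0\le r\le t<T$ define
\begin{equation}\label{Q}
Q_{t,r}\varphi(x)=\E[U^{x,t}_{t-r}\varphi(X^{x,t}_{t-r})].
\end{equation}
If $u\in\U_*(T)$, these operators are bounded in the supremum norm. The Markov property gives $Q_{t,r'}=Q_{t,r}Q_{r,r'}$ for $0\le r'\le r\le t$. By dominated convergence, $Q_{t,r}\varphi\to Q_{t,0}\varphi$ pointwise as $r\to0$ if $\varphi\in C_b$.

\textsl{Existence.} After a parabolic rescaling we may assume $T>1$. In the gradient case we may also assume $\sigma>1$, since the spaces $\B^{-\sigma}$ increase with $\sigma$. Let $\sigma'=(\sigma+\sigma_*)/2$. If $\ep_0$ is small, \eqref{bilinear} shows that the iterates
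\begin{equation}\label{picard}
u^0=h,\qquad u^{n+1}=h-\NN(u^n,u^n)
\end{equation}
stay in the ball of radius $2\ep_0\le\eta$ of $\U(T)$ and converge to a mild solution $u$. By Lemma \ref{lequiv}, $u$ attains the datum and satisfies the second equation in \eqref{prob}. The same lemma gives, for $0<r<t$ and $\varphi=\rho_\delta*\xi_0$,
$$
\xi(t)-Q_{t,r}\varphi-\int_r^tQ_{t,\tau}g(\tau)\,d\tau=Q_{t,r}\bigl(\xi(r)-\varphi\bigr).
$$
By Proposition \ref{ppersist}, we can apply Proposition \ref{plinear} with exponent $\sigma'$. So for small $r$ the right-hand side is bounded by $C\|\xi(r)-\varphi\|_{-\sigma'}$, with $C$ independent of $r$, $x$ and $\delta$. Proposition \ref{ppersist} also gives $\xi(r)\to\xi_0$ in $\B^{-\sigma'}$. Letting $r\to0$, we obtain
$$
\Bigl\|\xi(t)-Q_{t,0}(\rho_\delta*\xi_0)-\int_0^tQ_{t,\tau}g(\tau)\,d\tau\Bigr\|_\infty\le C\|\xi_0-\rho_\delta*\xi_0\|_{-\sigma'} .
$$
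By \eqref{approx} this tends to zero with $\delta$, which is the first equation in \eqref{prob}.

\textsl{Ordinary expectations.} In part 2 we may assume $p<2$. For $t\le1$,
\begin{equation}\label{interp}
\|P_t\xi_0\|_{(2)}^2\le\|P_t\xi_0\|_{(p)}^p\|P_t\xi_0\|_\infty^{2-p}\le Ct^{-(2-p)} .
\end{equation}
So part 1 applies in both cases, with $\sigma=2-p<1$. Let $p'$ be the conjugate exponent and assume also $2\ep_0\le c_0/p'$. H\"older's inequality, \eqref{moments} and Lemma \ref{ldensity} give
$$
\E|U^{x,t}_t\psi(X^{x,t}_t)|\le C\Bigl(t^{-3/2}\int|\psi(y)|^pe^{-|y-x|/\sqrt t}\,dy\Bigr)^{1/p}.
$$
With $\psi=\xi_0$ this proves integrability. With $\psi=\rho_\delta*\xi_0-\xi_0$ it shows that \eqref{general} is the ordinary expectation.

\textsl{Uniqueness.} Let $u$ be any solution. Apply $Q_{t,r}$ to the first equation in \eqref{prob} at time $r$. With either meaning of the expectation, the Markov property gives
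$$
\xi(t)=Q_{t,r}\xi(r)+\int_r^tQ_{t,\tau}g(\tau)\,d\tau .
$$
By Lemma \ref{lequiv}, $u$ is a mild solution. For two mild solutions $u,v\in\U_*(T)$ and small $\tau$, \eqref{bilinear} gives $\|u-v\|_{\K(\tau)}\le2C_1\eta\|u-v\|_{\K(\tau)}$. Hence they agree on $(0,\tau)$. Both are bounded afterwards, so they agree on $(0,T)$ by Gronwall's lemma with the kernel $(t-r)^{-1/2}$.
\end{proof}

\begin{remark}
Here are some data covered by the theorem.
\begin{enumerate}
\item[(a)] For the divergence-free data of \cite{BFR}, $u_0$ and $f$ are bounded, so $\ep_0\to0$ as $T\to0$ by \eqref{epzero}. The velocity space of \cite{BFR} is contained in $\U_*(T)$.
\item[(b)] By approximation with bounded fields, $\ep_0\to0$ as $T\to0$ for every $u_0\in L^3$, and then $\xi_0\in\B^{-1}$. So the gradient case is locally solvable for all data in $L^3$. Both cases are locally solvable, with ordinary expectations, for all $\xi_0\in L^{3/2}$.
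\item[(c)] Let $f=0$. In the gradient case the solution is global for small $u_0\in\dot B^{-1+3/p}_{p,\infty}$ with $3<p<6$; here $\sigma=2-3/p$. It is also global for the measures of Giga and Miyakawa \cite{GM}, which satisfy $|\xi_0|(B(x,R))\le\epsilon R$ and include vortex filaments of small circulation. For them \eqref{interp} with $p=1$ gives $\sigma=1$.
\end{enumerate}
\end{remark}

The formula of Constantin and Iyer extends to critical data as well.

\begin{corollary}
Assume $(A_1)$, $f=0$ and $u_0\in L^2_\ul$. If $\ep_0$ is below an absolute constant, then for each $t\in(0,T)$ the solution $u(t)$ differs by a gradient from
$$
x\mapsto\E\bigl[(\nabla_xX^{x,t}_t)^Tu_0(X^{x,t}_t)\bigr].
$$
\end{corollary}

\begin{proof}
We use the gradient case, with $\sigma=1$. For $s<t$ the map $x\mapsto X_s$ is $C^1$, and its Jacobian matrix $U_s^{-1}$ has determinant one. Pull-back commutes with the exterior derivative, so for $v=\rho_\delta*u_0$ we have
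$$
\curl\bigl((\nabla X_s)^Tv(X_s)\bigr)=U_s(\curl v)(X_s)
$$
in distributions. Take expectations and let $s\uparrow t$, using \eqref{moments} and Proposition \ref{pflow}. Then let $\delta\to0$. The right-hand side tends to $\xi(t)$ by Theorem \ref{tmain}. On the left we use the Cauchy--Schwarz inequality and Lemma \ref{ldensity}. So the two fields have the same curl.
\end{proof}

The last result shows that $\frac32$ cannot be improved.

\begin{theorem}\label{tsharp}
Consider the gradient case with $f=0$ and $T=\infty$. There are data $u_0$ satisfying $(A_1)$, arbitrarily small in $BMO^{-1}$ and with $\xi_0\in\B^{-3/2}$, whose mild solution $u\in\U_*(\infty)$ has the following property. For every mollifier $\rho$ and every $t>0$, the fields
$$
x\mapsto\E[U^{x,t}_t(\rho_\delta*\xi_0)(X^{x,t}_t)]
$$
have no limit in the sense of distributions as $\delta\to0$. For these data problem \eqref{prob} has no solution.
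\end{theorem}

We do not know whether the exponent $1$ is optimal in the symmetric case.

\section{The deformation matrices up to the initial time}\label{sdef}

In this section $u\in\U(T)$ and $M=\|u\|_{\U(T)}$. Constants $C_M$ depend only on $M$ and are nondecreasing in $M$. We often omit the superscripts $x,t$. Gronwall's lemma alone gives
\begin{equation}\label{crude}
|U_s|\le\sqrt3\,\bigl(t/(t-s)\bigr)^M,
\end{equation}
which is useless at $s=t$. We shall replace $\D_u$ by quadratic quantities, which the norm of $\K(T)$ does control.

\subsection{Estimates along the Lagrangian paths}

\begin{lemma}\label{ldensity}
For $t/2\le s\le t$, the law of $X^{x,t}_s$ has a density bounded by $C_Mt^{-3/2}e^{-|y-x|/\sqrt t}$. Moreover
\begin{equation}\label{kato}
\E\int_0^t|H(t-s,X^{x,t}_s)|^2\,ds\le C_M\|H\|_{\K(T)}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $t=1$. For $s\le\frac12$ the drift is bounded by $\sqrt2M$. Aronson's Gaussian upper bound for bounded drifts \cite{Ar} shows that $X_{1/2}$ has a density at most $C_Me^{-|z-x|}$.

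For $\frac12\le s<1$ we have $X_s=\Psi(X_{1/2})$, where the flow map $\Psi$ is independent of $X_{1/2}$. It is a diffeomorphism which preserves volume, since $\Div u=0$. It also satisfies
$$
|\Psi(z)-z|\le Z:=2M+\sqrt2\,|W_s-W_{1/2}| .
$$
Thus, for $\varphi\ge0$,
$$
\E\varphi(X_s)\le C_M\E\int\varphi(\Psi(z))e^{-|z-x|}dz\le C_M\E[e^Z]\int\varphi(y)e^{-|y-x|}dy .
$$
The bound passes to $s=1$ by weak convergence.

In \eqref{kato}, the part $s\le\frac12$ is controlled by the first term of $\|H\|_{\K(T)}$. For the other part, use the density bound and cover $\R^3$ by unit balls.
\end{proof}

\subsection{A corrector for the stretching}

Define the matrix field
$$
\Phi(t)=\int_0^tP_{t-r}\D_u(r)\,dr,
$$
where the derivative in $\D_u$ is put on the heat kernel. Then $\partial_t\Phi-\Delta\Phi=\D_u$.

\begin{lemma}\label{lcorrector}
We have $\|t^{-1/2}\Phi\|_{\K(T)}+\|\nabla\Phi\|_{\K(T)}\le CM$.
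\end{lemma}

\begin{proof}
Let $z(t)=\int_0^tP_{t-r}u(r)\,dr$. It is enough to prove the bound with $\nabla z$ in place of $\Phi$. First,
\begin{align*}
|\nabla z(t)|&\le CM\int_0^t(t-r)^{-1/2}r^{-1/2}dr\le CM,\\
|\nabla^2z(t)|&\le CM\int_0^{t/2}(t-r)^{-1}r^{-1/2}dr+CM\int_{t/2}^t(t-r)^{-1/2}r^{-1}dr\le\frac{CM}{\sqrt t}.
\end{align*}
Now fix $x$ and $R^2<T$. On $(0,R^2)$ write $u=u'+u''$ with $u'=u1_{B(x,2R)}$, and split $z=z'+z''$ accordingly. In $L^2=L^2((0,R^2)\times\R^3)$ we have $\|u'\|_{L^2}\le CMR^{3/2}$. Plancherel's theorem gives $\|\nabla^2z'\|_{L^2}\le C\|u'\|_{L^2}$. Also
$$
t^{-1/2}\|\nabla z'(t)\|_{L^2(\R^3)}\le C\int_0^1(1-\theta)^{-1/2}\|u'(\theta t)\|_{L^2(\R^3)}\,d\theta ,
$$
so by Minkowski's inequality
$$
\|t^{-1/2}\nabla z'\|_{L^2}\le C\|u'\|_{L^2}\int_0^1(1-\theta)^{-1/2}\theta^{-1/2}d\theta\le CMR^{3/2}.
$$

The $k$-th derivatives of the heat kernel have $L^1$ norm at most $CR^{-k}$ outside $B(0,R)$, at all times. Hence $|\nabla^kz''(t)|\le CM\sqrt t\,R^{-k}$ on $B(x,R)$ for $k=1,2$. So $t^{-1/2}|\nabla z''|+|\nabla^2z''|\le CM/R$ on $(0,R^2)\times B(x,R)$, and the $L^2$ norm over this set is at most $CMR^{3/2}$.
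\end{proof}

\begin{proof}[Proof of Theorem \ref{tdef}]
Let
$$
F(r,\cdot)=|u(r)|^2+r|\nabla u(r)|^2+r^{-1}|\Phi(r)|^2+|\nabla\Phi(r)|^2
$$
and $\Lambda_s=\int_0^sF(t-r,X_r)\,dr$. By the two lemmas, $\E\Lambda_t\le C_MM^2$ for every starting point $(t,x)$. In particular $\Lambda_t<\infty$ almost surely. By the Markov property, $\E\Lambda_t^n\le n!\,(C_MM^2)^n$; this is Khasminskii's lemma. Therefore
\begin{equation}\label{khas}
\E e^{\lambda\Lambda_t}\le2\qquad\text{if }\lambda C_MM^2\le\tfrac12 .
\end{equation}

Away from time zero $\D_u$ is bounded, so $\Phi$ lies locally in every parabolic Sobolev space $W^{1,2}_p$ with $p<\infty$. It\^o's formula in Krylov's form \cite[Section 2.10]{Kr} thus applies to $\Phi_s=\Phi(t-s,X_s)$ for $s<t$. With all fields evaluated at $(t-s,X_s)$, it reads
\begin{equation}\label{ito}
d\Phi_s=-\bigl(\D_u+(u\cdot\nabla)\Phi\bigr)ds+\sqrt2\sum_k\partial_k\Phi\,dW^k_s .
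\end{equation}

Set $V_s=U_se^{\Phi_s}$, and let $\exp'$ and $\exp''$ be the first two differentials of the matrix exponential at $\Phi_s$. Then
\begin{equation}\label{V}
dV_s=V_s\Bigl(a_s\,ds+\sum_kb^k_s\,dW^k_s\Bigr),
\end{equation}
where $b^k=\sqrt2\,e^{-\Phi}\exp'[\partial_k\Phi]$ and
$$
a=e^{-\Phi}\Bigl(\D_ue^{\Phi}-\exp'[\D_u]-\exp'[(u\cdot\nabla)\Phi]+\sum_k\exp''[\partial_k\Phi,\partial_k\Phi]\Bigr).
$$
The first two terms in the bracket cancel when $\Phi=0$, and $|\Phi|\le CM$. So their difference is at most $C_M|\Phi||\nabla u|\le C_MF$. It follows that
$$
|a|+\sum_k|b^k|^2\le C_MF .
$$
Since $V_s\ne0$, It\^o's formula for $\log|V_s|$ gives a continuous local martingale $m$ on $[0,t)$, with $m_0=0$, such that
\begin{equation}\label{logV}
|V_s|\le|V_0|\exp(m_s+C_M\Lambda_s),\qquad\langle m\rangle_s\le C_M\Lambda_s .
\end{equation}

As $\Lambda_t<\infty$, the paths of $m$, and hence those of $V$, are almost surely bounded. Then both integrals in \eqref{V} converge as $s\uparrow t$, and so does $V_s$. By \eqref{ito}, the drift of $|\Phi_s|^2$ and the density of its quadratic variation are at most $C_MF$. So $|\Phi_s|^2$ converges too. Its limit is zero, because
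$$
\int_0^t\frac{|\Phi_s|^2}{t-s}\,ds\le\Lambda_t<\infty .
$$
Therefore $U_s=V_se^{-\Phi_s}$ converges. Its determinant is one since $\D_u$ has zero trace.

Finally let $M\le1$ and $Z_s=\exp(4qm_s-8q^2\langle m\rangle_s)$. This is a positive local martingale, so $\Pb(\sup Z>\lambda)\le1/\lambda$ and $\E\sup Z^{1/2}\le2$. By \eqref{logV},
$$
|U_s|^q\le C^qZ_s^{1/4}e^{Cq^2\Lambda_t}.
$$
If $qM$ is below an absolute constant, the Cauchy--Schwarz inequality and \eqref{khas} give \eqref{moments}.
\end{proof}

\subsection{Regularity of the flow}

\begin{proposition}\label{pflow}
Consider the gradient case, with $M\le c_0/8$ and $t<T$. Almost surely, $x\mapsto X^{x,t}_t$ is a homeomorphism of $\R^3$ which belongs to $W^{1,4}_\loc$ together with its inverse, and $\nabla_xX^{x,t}_t=(U^{x,t}_t)^{-1}$ for almost every $x$.
\end{proposition}

\begin{proof}
For $s<t$ we have $\frac d{ds}(U_s\nabla X_s)=0$, so $\nabla X_s=U_s^{-1}$. Since $\det U_s=1$, it follows that $|\nabla X_s|\le C|U_s|^2$. By Theorem \ref{tdef} and Fubini's theorem, almost surely $\sup_s|U^{x,t}_s|^8$ is locally integrable in $x$ and $U^{x,t}_s$ converges for almost every $x$. Also $X_s\to X_t$ uniformly in $x$. Hence $X_s\to X_t$ in $W^{1,4}_\loc$.

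The inverse maps $Y_s$ preserve volume, stay at bounded distance from the identity, and satisfy $\nabla Y_s=U_s\circ Y_s$. So they are bounded in $W^{1,4}_\loc$. By Morrey's embedding they converge locally uniformly along a sequence $s\uparrow t$, and the limit is the inverse of $X_t$.
\end{proof}

\begin{remark}\label{rform}
Let $G_t$ be the heat kernel on $\R$. The planar jet $u=(0,\kappa G_t(x_1),0)$, $\kappa>0$, solves \eqref{ns}, and its norm in $\U(\infty)$ is a constant times $\kappa$. Suppose that $\int|u(t)|^2\phi^2\le\gamma\int|\nabla\phi|^2+c(t)\int\phi^2$ for all test functions $\phi$. A potential well on the line always has a bound state, so by scaling $c(t)\ge c/t$ with $c>0$. Thus $u$ is not form-bounded in the sense of \cite{LZ}, where $c(t)$ must be integrable.
\end{remark}

\section{The representation operators on distributions}\label{srep}

\subsection{The formula started at a positive time}

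Let $u\in\U(T)$ and $r>0$. On compact subintervals of $[r,T)$ the drift is bounded, Lipschitz and divergence-free, and $\D_u$ and $g$ are bounded and uniformly continuous. So the Feynman--Kac formula for systems \cite[Section 3.4]{BFR} applies. In Duhamel form it says that, for $\varphi\in C_b$, the field $\zeta(t)=Q_{t,r}\varphi+\int_r^tQ_{t,\tau}g(\tau)\,d\tau$ is the unique continuous solution, bounded on such subintervals, of
\begin{equation}\label{duhamel}
\zeta(t)=P_{t-r}\varphi+\int_r^tP_{t-\tau}\bigl(-\Div(\zeta\otimes u)+\D_u\zeta+g\bigr)(\tau)\,d\tau .
\end{equation}

In the gradient case, if $\Div\varphi=0$, the field $\zeta(t)=Q_{t,r}\varphi$ also solves
\begin{equation}\label{induction}
\zeta(t)=P_{t-r}\varphi+\int_r^t\curl P_{t-\tau}(u\times\zeta)(\tau)\,d\tau .
\end{equation}
Indeed, the Volterra equation \eqref{induction} has a unique bounded solution, which is divergence-free. For such a field $\curl(u\times\zeta)=(\nabla u)\zeta-\Div(\zeta\otimes u)$, so it solves \eqref{duhamel} with $g=0$.

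\begin{lemma}\label{lequiv}
Assume $(A_1)$ and $(A_2)$, and let $u\in\U(T)$ and $\xi=\curl u$. Then $u$ is a mild solution if and only if $u(t)\to u_0$ in $\mathcal S'$, the second equation in \eqref{prob} holds, and
\begin{equation}\label{restart}
\xi(t)=Q_{t,r}\xi(r)+\int_r^tQ_{t,\tau}g(\tau)\,d\tau,\qquad0<r<t<T .
\end{equation}
\end{lemma}

\begin{proof}
Gaussian integration by parts and the identity $\curl\xi=-\Delta u$ give
\begin{equation}\label{bs}
\frac12\int_0^{2R}\frac1s\E[W_s\times\xi(t,\cdot+W_s)]\,ds=\int_0^R\curl P_\tau\xi(t)\,d\tau=u(t)-P_Ru(t).
\end{equation}
So the second equation in \eqref{prob} means that $P_Ru(t)\to0$ pointwise. Put
$$
d_r(t)=u(t)-P_{t-r}u(r)-\int_r^tP_{t-\tau}\bigl(f-\Pi\Div(u\otimes u)\bigr)(\tau)\,d\tau .
$$
In both cases $\curl\Div(u\otimes u)=\Div(\xi\otimes u)-\D_u\xi$. Hence, by \eqref{duhamel}, condition \eqref{restart} is equivalent to $\curl d_r(t)=0$ for all $r<t$.

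Let $u$ be mild. Then $d_r=0$, which gives \eqref{restart}. Since $\int_0^t|u|^2d\tau\in L^1_\ul$, the kernel bound gives $P_R\NN(u,u)(t)=O(R^{-1/2})$, and so $P_Ru(t)\to0$. For a Schwartz field $\chi$ and small $t$,
$$
|\langle\NN(u,u)(t),\chi\rangle|\le C_\chi\int_0^t\!\!\int(1+|y|)^{-4}|u|^2\,dy\,d\tau .
$$
This tends to zero with $t$, so $u(t)\to u_0$.

Conversely, assume the three conditions. The field $d_r(t)$ is bounded, with zero curl and divergence, so it is constant in space. Since $P_Rd_r(t)\to0$, it vanishes. Now let $r\to0$. We have $P_{t-r}u(r)\to P_tu_0$, and the integral converges absolutely by the kernel bound. So $u$ is mild.
\end{proof}

\subsection{Persistence of the initial regularity}

In the rest of this section $T>1$. We take $1<\sigma<\frac32$ in the gradient case and $0<\sigma<1$ in the symmetric case. We consider the following bounds for $0<t\le1$, where $L$ is finite but may be large:
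\begin{equation}\label{ltwo}
\begin{cases}
\|u(t)\|_{(2)}\le Lt^{-(\sigma-1)/2}&\text{in the gradient case},\\
\|u(t)\|_{(2)}+t^{\sigma/2}\|\nabla u(t)\|_{(2)}\le L&\text{in the symmetric case}.
\end{cases}
\end{equation}
They remain true if $\sigma$ is increased.

\begin{proposition}\label{ppersist}
Assume $(A_1)$, $(A_2)$ and $\xi_0\in\B^{-\sigma}$. If $\ep_0$ is below a constant depending only on $\sigma$, then the limit $u$ of \eqref{picard} satisfies \eqref{ltwo}. Moreover $\xi(r)\to\xi_0$ in $\B^{-\sigma'}$ as $r\to0$, for $\sigma<\sigma'<\sigma_*$.
\end{proposition}

\begin{proof}
Let $(k,\gamma)=(0,\sigma-1)$ in the gradient case. In the symmetric case let $(k,\gamma)$ be $(0,0)$ or $(1,\sigma)$. Set
$$
[v]=\sup_{t\le1}t^{\gamma/2}\|\nabla^kv(t)\|_{(2)} .
$$
We have $P_tu_0=P_1u_0+\int_t^1\curl P_\tau\xi_0\,d\tau$ and $\|\nabla^{k+1}P_\tau\xi_0\|_{(2)}\le C\tau^{-(k+1+\sigma)/2}$. Together with $(A_2)$, this gives $[h]<\infty$.

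Since $|\nabla^k(v\otimes v)|\le2|v||\nabla^kv|$, for $\tau\ge0$ and $r\le1$ we have
\begin{equation}\label{pers}
\|\nabla^kP_\tau\NN(v,v)(r)\|_{(2)}\le C\|v\|_{\U(T)}[v]\int_0^r(\tau+r-\theta)^{-1/2}\theta^{-(1+\gamma)/2}d\theta .
\end{equation}
Take $\tau=0$ and recall that $\gamma<1$. We get $[u^{n+1}]\le[h]+C_\gamma\ep_0[u^n]$. If $C_\gamma\ep_0\le\frac12$, then $[u]\le2[h]$, which proves \eqref{ltwo}.

For the second claim, use the pair $(1,\sigma)$ in the symmetric case. In both cases $\gamma'=\gamma+\sigma'-\sigma<1$, and
$$
(\tau+r-\theta)^{-1/2}\le\tau^{-\gamma'/2}(r-\theta)^{-(1-\gamma')/2}.
$$
So the integral in \eqref{pers} is at most $C\tau^{-\gamma'/2}r^{(\sigma'-\sigma)/2}$. When $k=0$, taking the curl costs a further factor $\tau^{-1/2}$. In both cases we obtain
$$
\|\curl\NN(u,u)(r)\|_{-\sigma'}\le Cr^{(\sigma'-\sigma)/2}.
$$
Finally $\|\curl h(r)-P_r\xi_0\|_\infty\le Cr$, and we conclude by \eqref{approx}.
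\end{proof}

\subsection{Continuity in a norm of negative order}

The point of the next proof is to measure the perturbation of the heat flow in $L^1_\ul$. The large constant $L$ then enters only once, and all further iterations use the small critical norm.

\begin{proposition}\label{plinear}
Let $u\in\U(T)$ satisfy \eqref{ltwo}, and let $M=\|u\|_{\U(T)}$ be below a constant depending only on $\sigma$. For each $t\in(0,T)$ there is $C=C(t,\sigma,L)$ such that
$$
\|Q_{t,r}\varphi\|_\infty\le C\|\varphi\|_{-\sigma}
$$
for all divergence-free $\varphi\in C_b$ and all $0<r\le\frac14\min(t,1)$.
\end{proposition}

\begin{proof}
For $0<\tau\le\frac12$ let $w(\tau)=Q_{r+\tau,r}\varphi-P_\tau\varphi$ and $v(\tau)=u(r+\tau)$. The field $v$ satisfies \eqref{ltwo} and $\sqrt\tau\|v(\tau)\|_\infty+\tau\|\nabla v(\tau)\|_\infty\le M$. By \eqref{induction} or \eqref{duhamel},
$$
w=\TT(P_\cdot\varphi)+\TT w,
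$$
with the operator $\TT$ given below. We use the norm $\|z\|_*=\sup_{\tau\le1/2}\tau^{-\beta}\|z(\tau)\|_{(1)}$.

In the gradient case we take $\beta=1-\sigma\in(-\frac12,0)$, and
$$
\TT z(\tau)=\int_0^\tau\curl P_{\tau-\theta}(v\times z)(\theta)\,d\theta .
$$
Using the Cauchy--Schwarz inequality in the first line, we have
\begin{align*}
\|\TT(P_\cdot\varphi)(\tau)\|_{(1)}&\le CL\|\varphi\|_{-\sigma}\int_0^\tau(\tau-\theta)^{-1/2}\theta^{1/2-\sigma}d\theta,\\
\|\TT z(\tau)\|_{(1)}&\le CM\|z\|_*\int_0^\tau(\tau-\theta)^{-1/2}\theta^{1/2-\sigma}d\theta .
\end{align*}
The integral is finite exactly because $\sigma<\frac32$, and it equals $C_\sigma\tau^\beta$.

In the symmetric case we take $\beta=(1-\sigma)/2\in(0,\frac12)$, and
$$
\TT z(\tau)=\int_0^\tau P_{\tau-\theta}\bigl(-\Div(z\otimes v)+\D_vz\bigr)(\theta)\,d\theta .
$$
Now
\begin{align*}
\|\TT(P_\cdot\varphi)(\tau)\|_{(1)}&\le CL\|\varphi\|_{-\sigma}\int_0^\tau\bigl((\tau-\theta)^{-1/2}\theta^{-\sigma/2}+\theta^{-\sigma}\bigr)d\theta,\\
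\|\TT z(\tau)\|_{(1)}&\le CM\|z\|_*\int_0^\tau\bigl((\tau-\theta)^{-1/2}\theta^{\beta-1/2}+\theta^{\beta-1}\bigr)d\theta ,
\end{align*}
and both integrals are at most $C_\sigma\tau^\beta$.

In both cases $\|w\|_*\le C_\sigma L\|\varphi\|_{-\sigma}+C_\sigma M\|w\|_*$. The norm $\|w\|_*$ is finite, since $r>0$ implies $\|w(\tau)\|_\infty=O(\sqrt\tau)$. So if $C_\sigma M\le\frac12$, then $\|w\|_*\le2C_\sigma L\|\varphi\|_{-\sigma}$.

Let $t_1=\frac12\min(t,1)$. Taking $\tau=t_1-r\in[t_1/2,t_1]$, we find $\|Q_{t_1,r}\varphi\|_{(1)}\le C\|\varphi\|_{-\sigma}$. By \eqref{crude} and Lemma \ref{ldensity}, $\|Q_{t,t_1}\psi\|_\infty\le C\|\psi\|_{(1)}$. The claim follows from $Q_{t,r}=Q_{t,t_1}Q_{t_1,r}$.
\end{proof}

\section{A counterexample at the threshold}\label{scounter}

The example is a planar jet which carries, in its third component, wave packets at widely separated scales. The jet is self-similar, so all the packets are described by one equation on the line. We study that equation first.

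\subsection{An auxiliary operator on the line}

Let $G_t$ be the heat kernel on $\R$, and let $(\cdot,\cdot)$ be the scalar product of $L^2(\R;\mathbf C)$. For $\kappa>0$, denote by $S(t)\psi$ the solution of
$$
\partial_t\Psi=\partial_y^2\Psi-\Psi-i\kappa G_t\Psi,\qquad\Psi(0)=\psi .
$$
With $S_0(t)=e^{-t}P_t$, this means
\begin{equation}\label{S}
S(t)=S_0(t)-i\kappa\int_0^tS_0(t-r)G_rS(r)\,dr .
\end{equation}
The equation is uniquely solvable in $L^2$ and in $C_b$, since $\int_0^t\|G_r\|_\infty dr\le\sqrt t$. The potential is imaginary, so the scalar Feynman--Kac formula gives
\begin{equation}\label{Sbound}
|S(t)\psi|\le e^{-t}P_t|\psi| .
\end{equation}
Define the bounded self-adjoint operator
$$
A=\int_0^\infty S(t)^*S(t)\,dt .
$$
Given a mollifier $\rho$ and $\lambda>0$, let $J_\lambda$ be the Fourier multiplier on the line with symbol $k\mapsto\hat\rho(\lambda k,\lambda,0)$, where $\hat\rho(0)=1$.

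\begin{lemma}\label{lA}
There is $\kappa_0>0$ with the following property. If $0<\kappa\le\kappa_0$, then for every mollifier there are $\lambda>0$ and $\psi\in L^2$ such that $\im(A\psi,J_\lambda\psi)\ne0$.
\end{lemma}

\begin{proof}
Write $A=A_0+K$, where $A_0=\int_0^\infty S_0(t)^2dt=\frac12(1-\partial_y^2)^{-1}$. The Hilbert--Schmidt norm of $P_{t-r}G_r$ is $C(t-r)^{-1/4}r^{-1/4}$. By \eqref{S}, that of $S(t)-S_0(t)$ is at most $C\kappa\sqrt t\,e^{-t}$. So $K$ is a Hilbert--Schmidt operator.

Iterating \eqref{S} gives $S(t)=S_0(t)+\kappa S_1(t)+O(\kappa^2te^{-t})$ in operator norm, where
$$
S_1(t)=-i\int_0^tS_0(t-r)G_rS_0(r)\,dr .
$$
Hence $K=\kappa K_1+O(\kappa^2)$, with $K_1=\int_0^\infty(S_0S_1+S_1^*S_0)\,dt$. In Fourier variables, multiplication by $G_r$ has kernel $\frac1{2\pi}e^{-r(k-l)^2}$. Integrating the exponentials, we find that $K_1$ has kernel
$$
\frac i{4\pi}\Bigl(\frac1{1+l^2}-\frac1{1+k^2}\Bigr)\frac1{2+k^2+l^2+(k-l)^2}.
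$$
This is not zero, so $K\ne0$ for $0<\kappa\le\kappa_0$. The constant $\kappa_0$ does not involve $\rho$.

Choose $\lambda$ with $\hat\rho(0,\lambda,0)\ne0$, and let $J=J_\lambda$. Its symbol $\mu$ is analytic, is not zero, and vanishes at infinity. So $\mu$ is not constant, and $\mu(k)\ne\mu(l)$ for almost every $(k,l)$.

Suppose that $(A\psi,J\psi)$ is real for all $\psi$. Then $J^*A=AJ$, that is,
$$
(J^*-J)A_0=KJ-J^*K .
$$
The left-hand side is a Fourier multiplier and the right-hand side is compact, so both vanish. Thus $J^*=J$ and $KJ=JK$. The Fourier kernel of $K$ then satisfies $K(k,l)(\mu(l)-\mu(k))=0$ almost everywhere. This forces $K=0$, a contradiction.
\end{proof}

\subsection{Construction of the flow}

Let $a(t,x_1)=\kappa G_t(x_1)$. For a positive integer $N$ put
$$
w_{N,\psi}(t,x)=N\re\bigl[e^{iNx_2}\,(S(N^2t)\psi)(Nx_1)\bigr].
$$
Since $NG_{N^2t}(Nx_1)=G_t(x_1)$, this function solves
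\begin{equation}\label{passive}
\partial_tw+a\,\partial_2w=\Delta w .
\end{equation}
Let $N_j=j!$ for $j\ge1$. Let $(\psi_j)$ run through a countable dense subset of the unit ball of $H^1(\R;\mathbf C)$, taking each value infinitely often. Define
$$
w=\kappa\sum_jw_{N_j,\psi_j},\qquad u=(0,a,w).
$$
At $t=0$ the $j$-th term is the $x_2$-derivative of a function whose $L^2(dx_1)$ norm is at most $N_j^{-1/2}$. So the series converges in $\mathcal S'$. Together with $a(0)$, which is $\kappa$ times the Dirac mass at $x_1=0$, it defines a divergence-free datum $u_0$.

\begin{lemma}\label{lflow}
The datum satisfies $(A_1)$, $\|u_0\|_{BMO^{-1}}\le C\kappa$ and $\xi_0\in\B^{-3/2}$. For small $\kappa$, the field $u$ is a mild solution and $\|u\|_{\U(\infty)}\le C\kappa$.
\end{lemma}

\begin{proof}
We have $\|\psi_j\|_\infty\le1$ and $\|\psi_j\|_{L^2}\le1$. By \eqref{Sbound},
\begin{align*}
\sum_j\|w_{N_j,\psi_j}(t)\|_\infty&\le\sum_jN_je^{-N_j^2t}\le Ct^{-1/2},\\
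\sum_j\sup_{x_2}\|w_{N_j,\psi_j}(t)\|_{L^2(dx_1)}&\le\sum_jN_j^{1/2}e^{-N_j^2t}\le Ct^{-1/4}.
\end{align*}
The kernel $G_t$ obeys the same two bounds. Hence $\int_{B(x,R)}|u(t)|^2\le C\kappa^2R^2t^{-1/2}$, and $\|u\|_{\K(\infty)}\le C\kappa$.

Replacing $S$ by $S_0$ gives the same estimates for $P_tu_0$. They yield $(A_1)$ and the bound in $BMO^{-1}$. They also give $\|P_tu_0\|_{(2)}\le Ct^{-1/4}$, and so $\|P_t\xi_0\|_{(2)}\le Ct^{-3/4}$.

The field $\Div(u\otimes u)=(0,0,\partial_2(aw))$ is divergence-free, so $\Pi$ leaves it unchanged. The bounds above allow us to sum the Duhamel forms of \eqref{passive} over $j$, and we get $u=h-\NN(u,u)$. By the first estimate in \eqref{bilinear}, this equation has only one small solution in $\K(\infty)$. So $u$ is the limit of \eqref{picard}, and it is small in $\U(\infty)$.
\end{proof}

\subsection{Divergence of the formula}

\begin{proof}[Proof of Theorem \ref{tsharp}]
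Fix $\kappa\le\kappa_0$ so small that Lemma \ref{lflow} applies and $\|u\|_{\U(\infty)}\le\eta$. Let $\rho$ be any mollifier, $\varphi=\rho_\delta*\xi_0$ and $\zeta(t)=Q_{t,0}\varphi$. By \eqref{moments} and dominated convergence, $\zeta$ is bounded and satisfies \eqref{induction} with $r=0$. Like $u$ and $\varphi$, it is independent of $x_3$ and $2\pi$-periodic in $x_2$. Denote the mean in $x_2$ by $\langle\cdot\rangle$. The first and third components of \eqref{induction} give, in Duhamel form,
\begin{equation}\label{components}
\partial_t\zeta_1+a\,\partial_2\zeta_1=\Delta\zeta_1,\qquad(\partial_t-\partial_1^2)\langle\zeta_3\rangle=\partial_1\langle w\zeta_1\rangle .
\end{equation}

We have $\varphi_1=\partial_2(\rho_\delta*w(0))$ and $\rho_\delta*w_{N,\psi}(0)=w_{N,J_{\delta N}\psi}(0)$. Solving the first equation for each Fourier mode in $x_2$, we obtain
$$
\zeta_1=\kappa\sum_j\partial_2w_{N_j,\,J_{\delta N_j}\psi_j}.
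$$
The series converges uniformly, because $\hat\rho$ decays rapidly. Different modes are orthogonal, so
$$
\langle w\zeta_1\rangle(r,x_1)=\frac{\kappa^2}2\sum_jN_j^3\,H_j(N_j^2r,N_jx_1),
$$
where
$$
H_j(r,\cdot)=\im\bigl(S(r)\psi_j\;\overline{S(r)J_{\delta N_j}\psi_j}\bigr).
$$

Fix $t>0$ and a real $\chi\in C_c^\infty(\R)$ with $(P_t\chi')(0)\ne0$. The second equation in \eqref{components} and a change of variables give
\begin{equation}\label{tested}
\int\chi\,\langle\zeta_3(t)\rangle\,dx_1=\int\chi\,P_t\varphi_3\,dx_1-\frac{\kappa^2}2\sum_jI_j(\delta),
\end{equation}
with
$$
I_j(\delta)=\int_0^{N_j^2t}\!\!\int_\R(P_{t-r/N_j^2}\chi')(y/N_j)\,H_j(r,y)\,dy\,dr .
$$
The first term on the right of \eqref{tested} converges as $\delta\to0$. We show that the sum does not.

The function $H_j$ is unchanged if $J_{\delta N_j}$ is replaced by $J_{\delta N_j}-1$. Moreover $\|J_\lambda\psi_j\|_{L^2}\le C/\lambda$ and $\|(J_\lambda-1)\psi_j\|_{L^2}\le C\lambda$, because $\|\psi_j\|_{H^1}\le1$. By \eqref{Sbound},
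\begin{equation}\label{Ij}
|I_j(\delta)|\le C\min\bigl(\delta N_j,(\delta N_j)^{-1}\bigr).
\end{equation}
Since $N_{n+1}/N_n\to\infty$, the sum tends to zero along $\delta=(N_nN_{n+1})^{-1/2}$.

Now take $\lambda$ and $\psi$ from Lemma \ref{lA}. By homogeneity and density, we may assume that $\psi$ is one of the values of $(\psi_j)$. Let $\delta=\lambda/N_n$, where $n\to\infty$ through the indices with $\psi_n=\psi$. By \eqref{Ij}, $\sum_{j\ne n}|I_j(\delta)|\to0$. The function $H_n$ is integrable and does not depend on $n$. By dominated convergence,
$$
I_n(\delta)\longrightarrow(P_t\chi')(0)\,\im(A\psi,J_\lambda\psi)\ne0 .
$$
So \eqref{tested} has two distinct limit points. By periodicity, its left-hand side is the pairing of $\zeta_3(t)$ with a fixed function in $C^\infty_c(\R^3)$. Hence $\zeta(t)$ has no limit in distributions.

Finally, the uniqueness part of the proof of Theorem \ref{tmain} did not use the condition $\sigma<\sigma_*$. So a solution of \eqref{prob} would have to be $u$. But $\xi_0$ is not a function, and we have just seen that the generalised expectation exists for no mollifier. Therefore there is no solution.
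\end{proof}

\end{document}
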